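\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\fa}{\mathfrak a}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\sfC}{\mathsf C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Brownian motion on affine buildings]{Martin compactifications for Brownian motion on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Martin compactifications of an affine building for its continuous Laplacian, at and below the bottom of the spectrum. They are derived from uniform asymptotic formulas for the heat kernel and the Green functions. In dimension at least two the outcome differs from that for symmetric spaces: almost every singular geodesic ray fails to converge. In particular, the Martin compactification is not the polyhedral one.
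\end{abstract}

\maketitle

\section{Introduction}
The positive solutions of an elliptic equation on a non-compact space are encoded in the behavior of its Green function at infinity. Martin's construction turns this behavior into a compactification, and one would like to recognize the result geometrically. In negative curvature there is a general theory. In the presence of flats the known answers usually require precise information about the heat kernel. In this paper we obtain such information for Brownian motion on affine buildings.

The model case is a Riemannian symmetric space of non-compact type. Using the estimates of Anker and Ji \cite{AJ}, Guivarc'h, Ji and Taylor \cite{GJT} proved that its Martin compactification at the bottom of the spectrum is the maximal Satake compactification. Below the bottom it is the join of the latter with the visual compactification. They also raised the problem of extending the theory to Bruhat--Tits buildings, where the maximal Satake compactification is replaced by the polyhedral one \cite{Lan,GR}.

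For random walks this has been done. Parkinson \cite{Par3} proved the local limit theorem for isotropic walks on special vertices. Anker, Schapira and Trojan \cite{AST} found sharp bounds for distinguished walks in type $\tilde A_r$, and Trojan \cite{Tro} found uniform asymptotics for isotropic walks of finite range in all types. From these, R\'emy and Trojan \cite{RT} obtained Martin compactifications which agree with the Archimedean picture. What they compactify is a discrete set of vertices. They also point out that none of these walks is singled out as the Laplace--Beltrami operator is.

As a piecewise Euclidean space, however, the building has a canonical Laplacian. The corresponding Brownian motion on Euclidean complexes was constructed by Brin and Kifer \cite{BK}, who studied its behavior at infinity under the assumption of Gromov hyperbolicity. For the local theory see \cite{EF,PS}. Hong and Lim \cite{HL} identified the Martin boundary of hyperbolic metric graphs, and Hong \cite{Hong} proved a local limit theorem on metric trees. Affine buildings of dimension at least two are not hyperbolic. To our knowledge, their Martin compactifications for Brownian motion have not been determined, and even the on-diagonal asymptotics of the heat kernel were unknown. We settle both questions, without using any group action.

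We need some notation, which is explained further in Section \ref{sec:3}. Let $X$ be a thick, locally finite, regular affine building of irreducible type and dimension $r\ge1$, with its CAT(0) metric $d$. The apartments are modeled on a Euclidean space $\fa$ with a reduced root system $\Phi$, coroot lattice $Q$ and Weyl group $W_0$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $N=|\Phi^+|$, and $\fa_+$ the closed positive chamber. We put $s^*=-w_0s$, where $w_0$ is the longest element of $W_0$. The vector distance is $\sigma(x,y)\in\fa_+$. We fix a special vertex $o$. The set $\Omega$ of chambers at infinity carries the harmonic measure $\nu$ seen from $o$, and each $\omega\in\Omega$ defines a retraction $h_\omega:X\to\fa$. The vector $\rho$ is given by \eqref{eq:rho}.

Let $\Delta$ be the Laplacian of $X$, $p_t$ the kernel of $e^{t\Delta}$, and $\lambda_0$ the bottom of the spectrum of $-\Delta$. For $s\in\fa$ we construct a number $\Lambda(s)$ and a positive $Q$-periodic function $\phi_s$ with $\phi_s(0)=1$, such that the \emph{Bloch wave} $u_s(a)=e^{\sprod{\rho+s}{a}}\phi_s(a)$ satisfies
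\[
\Delta(u_s\circ h_\omega)=\Lambda(s)\,u_s\circ h_\omega,\qquad\omega\in\Omega.
\]
The function $\Lambda$ is analytic, $W_0$-invariant and strictly convex, and $\Lambda(0)=-\lambda_0$. It is the principal eigenvalue of a problem on the torus $\fa/Q$; we do not claim a closed formula for it. Let $I$ be its Legendre transform, and set
\[
\Xi_s(x,y)=\int_\Omega e^{\sprod{\rho}{h_\omega x+h_\omega y}}\,\phi_s(h_\omega x)\,\phi_{s^*}(h_\omega y)\dd\nu(\omega),
\qquad
\Pi(a)=\prod_{\alpha\in\Phi^+}\big(1+\sprod{\alpha}{a}\big).
\]
For bounded $s$ we have
\begin{equation}\label{eq:Xi}
\Xi_s(x,y)\asymp\Pi(\sigma(x,y))\,e^{-\sprod{\rho}{\sigma(x,y)}}.
\end{equation}

\begin{maintheorem}\label{thm:A}
For every $L>0$, as $t\to\infty$, uniformly for $x,y\in X$ with $d(x,y)\le Lt$,
\[
p_t(x,y)=t^{-\frac r2-N}e^{-tI(\sigma/t)}\,\Xi_s(x,y)\big(A(s)+o(1)\big),
\]
where $\sigma=\sigma(x,y)$ and $s=\nabla I(\sigma/t)$. The positive continuous function $A$ is given by \eqref{eq:A}.
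\end{maintheorem}

For $\lambda\le\lambda_0$ let $G_\lambda=\int_0^\infty e^{\lambda t}p_t\dd t$ and $\Sigma_\lambda=\{s\in\fa_+:\Lambda(s)=-\lambda\}$. Thus $\Sigma_{\lambda_0}=\{0\}$. For $a\ne0$ let $s_\lambda(a)$ be the point where $\sprod{\cdot}{a}$ attains its maximum on $\{\Lambda\le-\lambda\}$.

\begin{maintheorem}\label{thm:B}
Let $\sigma=\sigma(x,y)$ and $s=s_\lambda(\sigma)$. Uniformly as $|\sigma|\to\infty$,
\begin{align*}
G_\lambda(x,y)&=|\sigma|^{-\frac{r-1}2-N}e^{-\sprod{s}{\sigma}}\,\Xi_s(x,y)\big(B(s)+o(1)\big),\qquad\lambda<\lambda_0,\\
G_{\lambda_0}(x,y)&=|\sigma|^{2-r-2N}\,\Xi_0(x,y)\big(B_0+o(1)\big),
\end{align*}
where $B$ is positive and continuous on $\Sigma_\lambda$, and $B_0>0$.
\end{maintheorem}

A sequence $y_n\to\infty$ converges in the Martin compactification $\overline X_\lambda$ when the kernels $K_\lambda(x,y_n)=G_\lambda(x,y_n)/G_\lambda(o,y_n)$ converge for all $x$. To $y\ne o$ we attach the point $s_y=s_\lambda(\sigma(o,y))\in\Sigma_\lambda$ and the probability measure
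\[
{\rm d}\mu_y(\omega)=\Xi_{s_y}(o,y)^{-1}\,e^{\sprod{\rho}{h_\omega y}}\,\phi_{s_y^*}(h_\omega y)\dd\nu(\omega).
\]

\begin{maintheorem}\label{thm:C}
Let $\lambda\le\lambda_0$.
\begin{enumerate}
\item The minimal positive solutions of $\Delta F+\lambda F=0$ with $F(o)=1$ are the functions $u_s\circ h_\omega$, $(s,\omega)\in\Sigma_\lambda\times\Omega$. They are pairwise distinct.
\item A sequence $y_n\to\infty$ converges in $\overline X_\lambda$ if and only if $s_{y_n}$ converges to some $s$ and $\mu_{y_n}$ converges weakly to some $\mu$. Then $K_\lambda(x,y_n)\to\int_\Omega u_s(h_\omega x)\dd\mu(\omega)$, and this function determines $(s,\mu)$.
\item If $\lambda<\lambda_0$, then $\overline X_\lambda$ dominates the visual compactification.
\end{enumerate}
\end{maintheorem}

The periodic factor in $\mu_y$ equals $1$ at the vertices of the type of $o$. Between the vertices it changes the compactification.

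\begin{maintheorem}\label{thm:D}
Let $\lambda\le\lambda_0$.
\begin{enumerate}
\item Every geodesic ray of regular direction converges in $\overline X_\lambda$ to a minimal point.
\item Let $y_n\to\infty$. Suppose that the numbers $\sprod{\alpha_i}{\sigma(o,y_n)}$ converge in $[0,\infty]$, and that $s_{y_n}$ and all the vectors $\sigma(x,y_n)-\sigma(o,y_n)$, $x\in X$, converge. If moreover $\sigma(o,y_n)$ converges modulo $Q$, then $y_n$ converges in $\overline X_\lambda$.
\item Let $r\ge2$. Identify any apartment with $\fa$, and let $\xi\ne0$ be orthogonal to some root. For almost every $y\in\fa$, the ray $t\mapsto y+t\xi$ has no limit in $\overline X_\lambda$.
\end{enumerate}
\end{maintheorem}

Every such ray converges in the polyhedral and in the visual compactification. Hence for $r\ge2$ the compactification $\overline X_\lambda$ is not even dominated by their join, and the literal analogue of the theorem of Guivarc'h, Ji and Taylor is false.

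Here is an outline of the proof. We restrict $p_t$ to the vertices of one special type. The restrictions do not form a semigroup, but they are isotropic, and Floquet theory gives the leading term of their spherical transforms. Following \cite{AJ,Tro}, we move the contour in the inversion formula to a real saddle point. The difficulty is that the amplitude vanishes when this point reaches a wall. In \cite{Tro} the resulting cancellations are analyzed for exponential polynomials. Here we extend to any invariant convex phase the integration by parts used in \cite{AJ} for the quadratic one. To pass from vertices to all points, we show that a positive solution of the heat equation is stably determined by its values on a net, and we compare $p_t$ with an average of products of Bloch waves. Finally, the divergence of singular rays comes from the refraction of the Green function at the walls.

\subsection{Organization of the paper}
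Section \ref{sec:2} treats the Laplace integral. Section \ref{sec:3} recalls the geometry and the harmonic analysis of buildings, and proves a concentration property of harmonic measures. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:4}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:5}.

The letters $C$ and $c$ denote positive constants that may vary. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $cg\le f\le Cg$.

\section{Analytic preliminaries}\label{sec:2}
This section involves only the root system. We record an identity for skew-invariant functions, and then evaluate a Laplace integral uniformly up to the walls.

\subsection{Skew-invariant functions}
For $J\subseteq\{1,\dots,r\}$ let $\Phi_J$ and $W_J$ be the root system and the Weyl group generated by the $\alpha_j$, $j\in J$. Put
\[
\bpi(z)=\prod_{\alpha\in\Phi^+}\sprod{\alpha}{z}.
\]
For any product over $\Phi^+$, a subscript $J$ restricts it to $\Phi_J^+$ and a superscript $J$ to $\Phi^+\setminus\Phi_J$. Thus $\bpi=\bpi_J\bpi^J$. We use the operators
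\[
\bpi_J(\kappa\pm\partial)=\prod_{\alpha\in\Phi_J^+}\big(\sprod{\alpha}{\kappa}\pm\partial_\alpha\big)
=e^{\mp\sprod{\cdot}{\kappa}}\circ\bpi_J(\pm\partial)\circ e^{\pm\sprod{\cdot}{\kappa}}.
\]
If $f$ is holomorphic near a point $z_0$ fixed by $W_J$, then
\begin{equation}\label{eq:skew}
\bpi_J(\partial)f(z_0)=n_J\lim_{z\to z_0}\frac1{\bpi_J(z)}\sum_{w\in W_J}\det(w)f(wz),
\qquad n_J=\frac{\bpi_J(\partial)\bpi_J}{|W_J|}>0.
\end{equation}
Indeed, the sum is skew-invariant, so it equals $\bpi_Jg$ with $g$ holomorphic, and it suffices to apply $\bpi_J(\partial)$ at $z_0$. In particular, a $W_J$-invariant factor of $f$ can be taken out of $\bpi_J(\kappa\pm\partial)f(z_0)$.

\subsection{A Laplace integral near the walls}
Let $\Lambda$ be a real-analytic $W_0$-invariant function on $\fa$ with positive definite Hessian $\Lambda''$. The derivative $\partial_\alpha\Lambda$ vanishes on $\alpha^\perp$. Integrating $\Lambda''$ in the direction $\alpha$ gives
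\begin{equation}\label{eq:j}
\sprod{\alpha}{\nabla\Lambda(s)}=j_\alpha(s)\sprod{\alpha}{s}
\end{equation}
with $j_\alpha$ analytic and positive. Hence $j=\bpi(\nabla\Lambda)/\bpi$ is analytic, positive and $W_0$-invariant.

\begin{proposition}\label{prop:laplace}
Let $\chi$ be real-analytic and $W_0$-invariant on $\fa$, and let $f$ be holomorphic near $\fa_+$. Fix $L>0$ and then a sufficiently small $\epsilon>0$. As $t\to\infty$, uniformly for $s\in\fa_+$ with $|s|\le L$, and with $\kappa=t\nabla\Lambda(s)$, $z=s+i\theta$,
\begin{multline*}
\int_{|\theta|<\epsilon}e^{t\Lambda(z)-\sprod{z}{\kappa}}\bpi(z)\chi(z)f(z)\dd\theta\\
=t^{-\frac r2-N}e^{t\Lambda(s)-\sprod{s}{\kappa}}
\bigg(\frac{(2\pi)^{r/2}\chi(s)}{j(s)\sqrt{\det\Lambda''(s)}}\,\bpi(\kappa-\partial)f(s)+o\big(\Pi(\kappa)\big)\bigg).
\end{multline*}
\end{proposition}

\begin{proof}
Choose $\epsilon$ so that on the tube $|s|<L+1$, $|\theta|<2\epsilon$ the functions $\Lambda$, $\chi$, $1/j$ are holomorphic and $\Re\Lambda(s+i\theta)\le\Lambda(s)-c|\theta|^2$. We also require $f$ to be holomorphic at the points of the tube with $s\in\fa_+$.

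If $g$ is holomorphic and invariant on the tube, then $e^{-t\Lambda}\bpi(\partial)(ge^{t\Lambda})$ is a polynomial in $t$ with skew-invariant coefficients. Its leading term is $t^N\bpi(\nabla\Lambda)g$. Therefore
\[
t^{-N}\bpi(\partial)(ge^{t\Lambda})=\bpi\,e^{t\Lambda}\Big(jg+\sum_{k=1}^Nt^{-k}\mathcal D_kg\Big),
\]
where each $\mathcal D_kg$ is again holomorphic and invariant. Define
\[
g_0=\frac\chi j,\qquad g_m=-\frac1j\sum_{k=1}^m\mathcal D_kg_{m-k}\quad(1\le m\le N),\qquad g^t=\sum_{m=0}^Nt^{-m}g_m.
\]
Then
\[
\bpi\chi e^{t\Lambda}=t^{-N}\bpi(\partial)(g^te^{t\Lambda})+O\big(t^{-N-1}|e^{t\Lambda}|\big).
\]
We insert this in the integral and integrate by parts. Since $|\kappa|\le Ct$, the boundary terms are $O(e^{t\Lambda(s)-\sprod{s}{\kappa}-ct})$. Up to an error $O(t^{-\frac r2-N-1}e^{t\Lambda(s)-\sprod{s}{\kappa}})$, the integral thus equals
\[
t^{-N}\int_{|\theta|<\epsilon}e^{t\Lambda(z)-\sprod{z}{\kappa}}\,g^t(z)\,\bpi(\kappa-\partial)f(z)\dd\theta.
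\]
The new amplitude and its gradient are $O(\Pi(\kappa))$. The exponent is
\[
t\Lambda(s)-\sprod{s}{\kappa}-\tfrac t2\sprod{\Lambda''(s)\theta}{\theta}+O(t|\theta|^3).
\]
Rescaling $\theta$ by $t^{-1/2}$ and using dominated convergence gives the formula.
\end{proof}

\section{Affine buildings}\label{sec:3}
The first two subsections fix conventions and recall known facts, for which we refer to \cite{AB,Mac,Par1,Par2}. We then study the spherical function $P_\kappa(0)$ and deduce the concentration property that connects vector distances with retractions.

\subsection{Charts and retractions}
The walls of $\fa$ are the hyperplanes $H_{\alpha,k}=\{\sprod{\alpha}{\cdot}=k\}$, $\alpha\in\Phi^+$, $k\in\mathbb Z$. The positive side of $H_{\alpha,k}$ is $\{\sprod{\alpha}{\cdot}>k\}$. The reflections in the walls generate $W=Q\rtimes W_0$. Let $\sfC$ be the closed fundamental alcove and $d_0$ its diameter. Let $Q^+=Q\cap\fa_+$, and let $(\varpi_i)$ be the basis dual to $(\alpha_i)$.

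We use the complete system of apartments. A \emph{chart} is a type-preserving isometry of $\fa$ onto an apartment. Let $\calC$ be the set of chambers and $\delta:\calC\times\calC\to W$ the Weyl distance. For $a\in\sfC$, we write $(c,a)$ for the corresponding point of the chamber $c$. In any chart, a panel of the wall $H$ lies in $q_H+1$ chambers, where $q_H\ge2$ depends only on the $W$-orbit of $H$. Let $q_\alpha$ and $q'_\alpha$ be the parameters of $H_{\alpha,0}$ and $H_{\alpha,1}$. They can differ only for the long roots in type $\tilde C_r$, $r\ge1$, and there the symmetry of the diagram exchanges them. We label the types so that $q_\alpha\ge q'_\alpha$. Let $V$ be the set of vertices of the type of $0$, and take $o\in V$. Set
\begin{equation}\label{eq:rho}
\rho=\frac14\sum_{\alpha\in\Phi^+}\log(q_\alpha q'_\alpha)\,\alpha.
\end{equation}
Then $\rho^*=\rho$ and $\sprod{\rho}{\alpha_i^\vee}>0$ for all $i$.

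The vector $\sigma(x,y)$ is the dominant conjugate of $y-x$ in any chart containing $x$ and $y$. It is $1$-Lipschitz in each variable, $|\sigma(x,y)|=d(x,y)$, and $\sigma(y,x)=\sigma(x,y)^*$.

Let $[x,\omega]$ be the closed sector with tip $x$ and class $\omega\in\Omega$. The sets $\{\omega:v\in[o,\omega]\}$, $v\in V$, form a basis of a compact topology on $\Omega$. The retraction $h_\omega$ is the inverse of a chart on each apartment containing a sector of $\omega$, and it maps $[o,\omega]$ onto $\fa_+$. It is $1$-Lipschitz, depends continuously on $\omega$, and maps $V$ onto $Q$. We use three standard properties.
\begin{itemize}
\item[(R1)] Among the chambers containing a given panel, $h_\omega$ maps exactly one to the positive side of the image wall.
\item[(R2)] The vector $\sigma(x,y)-(h_\omega y-h_\omega x)$ is a non-negative combination of simple coroots. It vanishes if and only if $y\in[x,\omega]$.
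\item[(R3)] For a unit vector $\xi\in\fa_+$, the function $-\sprod{\xi}{h_\omega(\cdot)-h_\omega x}$ is the Busemann function of the ray from $x$ in $[x,\omega]$ with direction $\xi$. In particular, it is convex.
\end{itemize}
By (R2), $\sprod{\xi}{\sigma(x,y)}=\max_\omega\sprod{\xi}{h_\omega y-h_\omega x}$ for $\xi\in\fa_+$. So this function satisfies the triangle inequality and is convex in $x$. It equals $\sprod{\xi^*}{\sigma(y,x)}$, so it is also convex in $y$.

\subsection{Spherical harmonic analysis}
For $\kappa\in Q^+$ let $V_\kappa=\{v\in V:\sigma(o,v)=\kappa\}$. Then $|V_\kappa|=|V_{\kappa^*}|$. Let $W_0(q^{-1})>0$ be the Poincar\'e polynomial of $W_0$ at the inverse parameters. Macdonald's spherical functions are
\begin{gather}
P_\kappa(z)=\frac{e^{-\sprod{\rho}{\kappa}}}{W_0(q^{-1})}\sum_{w\in W_0}\bfc(wz)e^{\sprod{wz}{\kappa}},\label{eq:mac}\\
\bfc(z)=\prod_{\alpha\in\Phi^+}
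\frac{\big(1-(q_\alpha q'_\alpha)^{-1/2}e^{-\sprod{z}{\alpha^\vee}}\big)\big(1+(q'_\alpha/q_\alpha)^{1/2}e^{-\sprod{z}{\alpha^\vee}}\big)}{1-e^{-2\sprod{z}{\alpha^\vee}}}.\notag
\end{gather}
They form a basis of the algebra of $W_0$-invariant exponential polynomials with exponents in $Q$. By \cite{Par2}, the harmonic measure seen from $v\in V$ is $e^{2\sprod{\rho}{h_\omega v}}\dd\nu(\omega)$. Moreover, if $v,v'\in V$, $\sigma(v,v')=\kappa$ and $\omega_0\in\Omega$, then
\begin{equation}\label{eq:int}
P_\kappa(z)=\int_\Omega e^{\sprod{\rho-z}{h_\omega v}+\sprod{\rho+z}{h_\omega v'}}\dd\nu(\omega)
=\frac1{|V_\kappa|}\sum_{v''\in V_\kappa}e^{\sprod{\rho+z}{h_{\omega_0}v''}}.
\end{equation}
In particular, $P_{\kappa^*}(z)=P_\kappa(-z)$, and $\Xi_s(v,v')=P_\kappa(0)$ for all $s$.

Let $Q'$ be the lattice dual to $Q$ and $U=\fa/2\pi Q'$. If $k:Q^+\to\mathbb C$ decays faster than every exponential, put $\hat k=\sum_\kappa k(\kappa)|V_\kappa|P_\kappa$. Our labeling places us in the standard case of \cite[Section 5]{Par2}, so the Plancherel measure is $W_0(q^{-1})|W_0|^{-1}|U|^{-1}|\bfc(i\theta)|^{-2}\dd\theta$. Together with \eqref{eq:mac} this gives, for $s=0$,
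\begin{equation}\label{eq:inv}
k(\kappa)=\frac{e^{-\sprod{\rho}{\kappa}}}{|U|}\int_U\hat k(s+i\theta)\,e^{-\sprod{s+i\theta}{\kappa}}\frac{{\rm d}\theta}{\bfc(s+i\theta)}.
\end{equation}
Since $q_\alpha\ge q'_\alpha$, the function $1/\bfc$ is holomorphic near $\fa_++i\fa$ and bounded on it. By periodicity and Cauchy's theorem, \eqref{eq:inv} holds for all $s\in\fa_+$, as in \cite{Tro}.

The function $\bfb=\bpi\bfc$ is holomorphic near $\fa_+$ and positive on it. Put
\[
\calP(\kappa)=\bpi(\kappa+\partial)\bfb(0),\qquad\calP_J(\kappa)=\bpi_J(\kappa+\partial)\bfb_J(0).
\]
By \eqref{eq:skew} and \eqref{eq:mac},
\begin{equation}\label{eq:ground}
c_0P_\kappa(0)=e^{-\sprod{\rho}{\kappa}}\calP(\kappa),\qquad c_0=n_{\{1,\dots,r\}}W_0(q^{-1}).
\end{equation}

We call $\kappa_n\in Q^+$ a \emph{$J$-sequence} if $\sprod{\alpha_i}{\kappa_n}$ is constant for $i\in J$ and tends to infinity for $i\notin J$. Every sequence in $Q^+$ has such a subsequence for some $J$. A bounded sequence $s_n\in\fa_+$ is \emph{compatible} with a sequence $\kappa_n\in Q^+$ if $\sprod{\alpha_i}{s_n}=o(1+\sprod{\alpha_i}{\kappa_n})$ for all $i$. The two-sided bound in the next lemma is a known analogue of Anker's estimate \cite{Ank}; see \cite{AST,Tro}.

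\begin{lemma}\label{lem:ground}
Along a $J$-sequence, $\calP_J(\kappa_n)$ is a positive constant and
\begin{equation}\label{eq:PJ}
\calP(\kappa_n)\sim\bpi^J(\kappa_n)\,\bfb^J(0)\,\calP_J(\kappa_n).
\end{equation}
Consequently $\calP\asymp\Pi$ on $Q^+$. If $s_n$ is compatible with $\kappa_n\in Q^+$, then
\begin{equation}\label{eq:ampl}
\bpi(\kappa_n-\partial)\frac1\bfb(s_n)\sim\frac{\calP(\kappa_n)}{\bfb(0)\bfb(s_n)}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\calP_J(\kappa)$ depends only on the $\sprod{\alpha_j}{\kappa}$, $j\in J$. To see that it is positive, take $\kappa=\kappa_n$ with $n$ large and $\xi=\sum_{i\notin J}\varpi_i$. Then $\sprod{w\xi}{\kappa}<\sprod{\xi}{\kappa}$ for $w\notin W_J$. So for regular $z\in\fa$, formula \eqref{eq:mac} gives
\[
\sum_{w\in W_J}\bfc_J(wz)e^{\sprod{wz}{\kappa}}=W_0(q^{-1})\lim_{T\to\infty}e^{\sprod{\rho-T\xi}{\kappa}}P_\kappa(z+T\xi).
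\]
In the sum in \eqref{eq:int}, keep only the vertex lying in $[o,\omega_0]$. This shows that the right-hand side is at least $c_\kappa e^{\sprod{z}{\kappa}}$ with $c_\kappa>0$. Letting $z\to0$ and using \eqref{eq:skew}, we get $\calP_J(\kappa)>0$.

All $\sprod{\alpha}{\kappa_n}$ with $\alpha\in\Phi^+\setminus\Phi_J$ tend to infinity. Therefore
\[
\calP(\kappa_n)=\bpi^J(\kappa_n)\big(\bpi_J(\kappa_n+\partial)\bfb(0)+o(1)\big).
\]
Taking out the $W_J$-invariant factor $\bfb^J$ gives \eqref{eq:PJ}. The bound $\calP\asymp\Pi$ follows by passing to subsequences.

For \eqref{eq:ampl} we may assume that $\kappa_n$ is a $J$-sequence and $s_n\to s$. By compatibility, $W_J$ fixes $s$. The left-hand side equals $\bpi^J(\kappa_n)\big(\bpi_J(\kappa_n-\partial)\bfb^{-1}(s)+o(1)\big)$. Write
\[
\frac1{\bfb(s+z)}=\frac{\bfb_J(-z)}{\bfb^J(s+z)\,\bfb_J(z)\,\bfb_J(-z)}.
\]
The denominator is $W_J$-invariant in $z$, so
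\[
\bpi_J(\kappa_n-\partial)\frac1\bfb(s)=\frac{\calP_J(\kappa_n)}{\bfb^J(s)\bfb_J(0)^2}=\frac{\bfb^J(0)\calP_J(\kappa_n)}{\bfb(0)\bfb(s)}.
\]
It remains to compare this with \eqref{eq:PJ}.
\end{proof}

\subsection{Concentration of harmonic measures}
For $v,v'\in V$ consider the probability measure
\[
{\rm d}\mu_{v,v'}(\omega)=P_{\sigma(v,v')}(0)^{-1}\,e^{\sprod{\rho}{h_\omega v+h_\omega v'}}\dd\nu(\omega).
\]
In a tree, a typical end for $\mu_{v,v'}$ leaves the segment $[v,v']$ far from both endpoints. It therefore points towards $v'$ when seen from $v$, and towards $v$ when seen from $v'$. The next two lemmas extend this to all dimensions. In both, $v_n,v'_n\in V$, $\kappa_n=\sigma(v_n,v'_n)$ and $\mu_n=\mu_{v_n,v'_n}$. We fix charts $\iota_n$ with $\iota_n(0)=v_n$ and $\iota_n(\kappa_n)=v'_n$.

\begin{lemma}\label{lem:sector}
Let $\eta\in Q^+$, and suppose that $\sprod{\alpha_i}{\kappa_n}\to\infty$ whenever $\sprod{\alpha_i}{\eta}>0$. Then
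\[
\mu_n\{\omega:\iota_n(\eta)\in[v_n,\omega]\}\to1.
\]
\end{lemma}

\begin{proof}
Let $f_n(\omega)=\exp\sprod{\rho}{h_\omega\iota_n(\eta)-h_\omega v_n-\eta}$. By (R2), $f_n=1$ on the set in question, and $f_n\le\max_ie^{-\sprod{\rho}{\alpha_i^\vee}}<1$ outside it. For large $n$ the vector $\kappa_n-\eta$ is dominant. By \eqref{eq:int} and \eqref{eq:ground},
\[
\int f_n\dd\mu_n=\frac{\calP(\kappa_n-\eta)}{\calP(\kappa_n)}.
\]
This tends to $1$ by \eqref{eq:PJ}, applied along subsequences.
\end{proof}

For $\xi\in\fa$ and $\omega\in\Omega$ define
\[
D^\xi_\omega(x,y)=\sprod{\xi}{\sigma(x,y)}+\sprod{\xi}{h_\omega x}+\sprod{\xi^*}{h_\omega y}.
\]

\begin{lemma}\label{lem:conc}
Let $s_n$ be compatible with $\kappa_n$, and let $R>0$. The oscillation of $D^{s_n}_\omega$ on $B(v_n,R)\times B(v'_n,R)$ is uniformly bounded, and tends to zero in $\mu_n$-probability.
\end{lemma}

\begin{proof}
Boundedness follows from the Lipschitz properties of $\sigma$ and $h_\omega$. We may assume that $\kappa_n$ is a $J$-sequence. The function $D^\xi_\omega$ is linear in $\xi$, and in $s_n=\sum_i\sprod{\alpha_i}{s_n}\varpi_i$ the coefficients with $i\in J$ tend to zero. So it suffices to treat
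\[
D=D^\xi_\omega-D^\xi_\omega(v_n,v'_n),
\]
where $\xi\in Q$ is a positive multiple of $\varpi_i$ and $i\notin J$.

\begin{claim}\label{clm:1}
For all $R,\epsilon>0$, with $\mu_n$-probability tending to one, $D\le\epsilon$ on $B(v_n,R)\times B(v'_n,R)$.
\end{claim}

Fix an integer $\ell\ge R^2/\epsilon$, and put $x'=\iota_n(\ell\xi)$, $y'=\iota_n(\kappa_n-\ell\xi)$. We apply Lemma \ref{lem:sector} to $(v_n,v'_n)$ with $\eta=\ell\xi$, and to $(v'_n,v_n)$ with $\eta=\ell\xi^*$. With probability tending to one, $x'\in[v_n,\omega]$ and $y'\in[v'_n,\omega]$.

For such $\omega$, let $\gamma$ be the unit speed ray in $[v_n,\omega]$ from $v_n$ through $x'$, and let $\beta$ be its Busemann function. In a CAT(0) space the function $\tau\mapsto d(x,\gamma(\tau))^2-\tau^2$ is convex, and its slope at infinity is $2\beta(x)$. For $x\in B(v_n,R)$ it is therefore at most $R^2+2\tau\beta(x)$. Hence $d(x,\gamma(\tau))\le\tau+\beta(x)+R^2/(2\tau)$. Taking $\tau=\ell|\xi|$ and using (R3), we obtain
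\[
\sprod{\xi}{\sigma(x,x')}\le|\xi|\,d(x,x')\le\ell|\xi|^2-\sprod{\xi}{h_\omega x-h_\omega v_n}+\epsilon/2.
\]
In the same way, for $y\in B(v'_n,R)$,
\[
\sprod{\xi}{\sigma(y',y)}\le\ell|\xi|^2-\sprod{\xi^*}{h_\omega y-h_\omega v'_n}+\epsilon/2.
\]
For large $n$ we have $\sigma(x',y')=\kappa_n-2\ell\xi$. The triangle inequality now proves the claim.

Let $R'=R+2d_0$. There are boundedly many pairs $(v,v')\in V\times V$ in $B(v_n,R')\times B(v'_n,R')$, and for each of them $\mu_{v,v'}\asymp\mu_n$. Apply Claim \ref{clm:1} to all these pairs, with radius $2R'$. With probability tending to one, $D\le\epsilon$ on this product of balls and $D\ge-\epsilon$ at all these pairs.

Now let $x\in B(v_n,R)$. In an apartment containing $[x,\omega]$, choose $v\in V$ with $d(x,v)\le d_0$, and let $\bar x$ be symmetric to $x$ with respect to $v$. For $y\in B(v'_n,R)$ define $v'$ and $\bar y$ likewise. On these apartments $h_\omega$ is affine, so $D$ is convex in each variable there. Thus
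\[
D(x,v')\ge2D(v,v')-D(\bar x,v')\ge-3\epsilon,\qquad
D(x,y)\ge2D(x,v')-D(x,\bar y)\ge-7\epsilon.\qedhere
\]
\end{proof}

\section{Asymptotics}\label{sec:4}
We first show that the heat kernel is isotropic and that positive solutions are controlled by their values on $V$. We then construct the Bloch waves and prove Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Brownian motion}
Equip each chamber with Lebesgue measure. The operator $\Delta$ is the generator of the closure of the form $\int_X|\nabla f|^2$, defined on compactly supported Lipschitz functions. Solutions are understood in the local weak sense. The complex $X$ satisfies uniform local volume doubling and Poincar\'e inequalities, which have the following consequences \cite{PS,Stu}. The heat kernel is continuous, positive and symmetric, and
\begin{equation}\label{eq:gauss}
p_t(x,y)\le C(1+t^{-r/2})\,e^{-d(x,y)^2/(Ct)}.
\end{equation}
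Bounded solutions of $\partial_tu=\Delta u$ satisfy uniform local H\"older estimates. Finally, a non-negative solution on $(t-2,t+2)\times B(y,R+2)$ satisfies Harnack's inequality
\begin{equation}\label{eq:harnack}
u(t-1,y')\le C_R\,u(t,y),\qquad d(y,y')\le R.
\end{equation}

\begin{lemma}\label{lem:iso}
The number $p_t((c,a),(c',b))$ depends only on $t$, $a$, $b$ and $\delta(c,c')$. In particular, for $v\in V$ and $y\in X$, $p_t(v,y)$ depends only on $t$ and $\sigma(v,y)$.
\end{lemma}

\begin{proof}
For $w\in W$ let $T_wf(c)=\sum_{\delta(c,c')=w}f(c')$. These operators span the Hecke algebra, and each is a product of the generators $T_0,\dots,T_r$ attached to the faces of $\sfC$, see \cite{Par1}. This unital algebra is also generated by the orthogonal projections $E_i$ of $\ell^2(\calC)$ which average over the chambers sharing their $i$-th face.

Identify $L^2(X)$ with $L^2(\sfC;\ell^2(\calC))$. Consider the Lipschitz maps $F:\sfC\to\ell^2(\calC)$ such that $E_iF=F$ on the $i$-th face of $\sfC$ for each $i$. They include the compactly supported Lipschitz functions on $X$. Each of them is a locally Lipschitz function on $X$ with $F,|\nabla F|\in L^2$, so a cut-off shows that it lies in the form domain. Hence they form a core.

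A unitary operator of $\ell^2(\calC)$ commuting with all $E_i$ preserves this core and the form $\int_\sfC\|\nabla F\|^2$. So it commutes with $e^{t\Delta}$. For $f,g\in L^2(\sfC)$, it then commutes with the bounded operator whose matrix is
\[
\iint p_t((c,a),(c',b))f(a)g(b)\dd a\dd b.
\]
By the bicommutant theorem, this operator is in the weak closure of the Hecke algebra. Its entries therefore depend only on $\delta(c,c')$. The lemma follows by continuity of $p_t$.
\end{proof}

For $x\in X$ and $b'\in\fa$ set
\[
\bar p_t(h_\omega x,b')=\sum_{(c',b)\in\calC\times\sfC:\ h_\omega(c',b)=b'}p_t(x,(c',b)).
\]
Let us check that this is well defined. By (R1), each $T_i$ preserves the functions of the alcove $h_\omega(c)$. It acts on them by a rule which does not depend on $\omega$ and commutes with translations by $Q$. The same then holds for each $T_w$. By Lemma \ref{lem:iso}, the sum depends on $x=(c,a)$ only through $h_\omega(c)$ and $a$. So we may take $x$ in a fixed apartment on which $h_\omega$ is bijective.

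We obtain a kernel $\bar p_t$ on $\fa\times\fa$, independent of $\omega$ and invariant under the diagonal action of $Q$. For $f$ of at most exponential growth,
\begin{equation}\label{eq:proj}
e^{t\Delta}(f\circ h_\omega)(x)=\int_\fa\bar p_t(h_\omega x,b)f(b)\dd b.
\end{equation}
Balls in $X$ grow at most exponentially, so \eqref{eq:gauss} gives $\bar p_1(a,b)\le Ce^{-c|a-b|^2}$. Also $\bar p_1(a,b)\ge c_R>0$ for $|a-b|\le R$.

\begin{lemma}\label{lem:net}
For $L>0$ and $0<\epsilon\le1$ there is $R$ with the following property. Let $u$ and $\tilde u(\tau,y)=e^{-\lambda\tau}F(y)$, $|\lambda|\le L$, be positive solutions of the heat equation on $(-R,R)\times X$, and let $f=u/\tilde u$. If $|f-1|\le\epsilon$ on $(-R,R)\times(V\cap B(x,R))$, then $|f(0,x)-1|\le2\epsilon$.

In particular, a positive solution of $\Delta F+\lambda F=0$ is determined by its restriction to $V$.
\end{lemma}

\begin{proof}
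Put $d_1=d_0+2$. Let $w$ be a solution which is non-negative on $(\tau-2,\tau+2)\times B(y,d_1)$. Apply \eqref{eq:harnack} to $w$ and to $\tilde u$, using $\tilde u(\tau,y)=e^{-2\lambda}\tilde u(\tau-2,y)$. This gives $c=c(L)\in(0,1)$ such that
\begin{equation}\label{eq:ratio}
\frac w{\tilde u}(\tau,y)\ge c\,\frac w{\tilde u}(\tau-1,y'),\qquad d(y,y')\le d_0.
\end{equation}
Choose $m$ with $2(1-c)^m\le c\epsilon$, and let $R=(m+2)d_1$. Let $M_k$ be the maximum of $f$ on $Z_k=[-kd_1,kd_1]\times\bar B(x,kd_1)$. Every point is within $d_0$ of $V$, so \eqref{eq:ratio} with $w=u$ gives $M_m\le2/c$.

For $k<m$, apply \eqref{eq:ratio} to $w=M_{k+1}\tilde u-u$, with $(\tau,y)\in Z_k$ and $y'\in V$. We get $M_{k+1}-M_k\ge c(M_{k+1}-1-\epsilon)$, that is,
\[
M_k-1-\epsilon\le(1-c)(M_{k+1}-1-\epsilon).
\]
Thus $f(0,x)=M_0\le1+2\epsilon$. The same argument with minima gives the lower bound.
\end{proof}

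\subsection{Bloch waves}
By Lemma \ref{lem:iso}, the restriction of $p_t(o,\cdot)$ to $V$ is a function on $Q^+$. By \eqref{eq:int}, its transform is
\[
\hat p_t(z)=\sum_{v\in V}p_t(o,v)e^{\sprod{\rho+z}{h_\omega v}}.
\]
This function is entire and $W_0$-invariant. It is even because $p_t$ is symmetric. We analyze it by the usual Floquet method for periodic elliptic operators; compare \cite{Agm,MT}.

\begin{proposition}\label{prop:floquet}
There are real-analytic, even, $W_0$-invariant functions $\Lambda$ and $\chi>0$ on $\fa$, and a continuous family of positive functions $\phi_s\in C(\fa/Q)$ with $\phi_s(0)=1$, with the following properties.
\begin{enumerate}
\item $e^{t\Delta}(u_s\circ h_\omega)=e^{t\Lambda(s)}u_s\circ h_\omega$, where $u_s=e^{\sprod{\rho+s}{\cdot}}\phi_s$.
\item $\Lambda''$ is positive definite, and $\nabla\Lambda$ is a diffeomorphism of $\fa$.
\item For $L>0$ and small $\epsilon>0$ there is $c>0$ such that, for $t\ge2$, $|s|\le L$ and $z=s+i\theta$,
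\[
\hat p_t(z)=
\begin{cases}
\chi(z)e^{t\Lambda(z)}+O(e^{t\Lambda(s)-ct})&\text{if }|\theta|<\epsilon,\\
O(e^{t\Lambda(s)-ct})&\text{if }\dist(\theta,2\pi Q')\ge\epsilon.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On $C(\fa/Q)$ consider the operators
\[
S^z_t\phi(a)=\int_\fa\bar p_t(a,b)e^{\sprod{\rho+z}{b-a}}\phi(b)\dd b.
\]
By \eqref{eq:proj} they form a semigroup. By \eqref{eq:gauss} they are entire in $z$, and bounded for $t\le1$ locally uniformly in $z$. The H\"older estimate shows that they are compact.

For real $s$, the operator $S^s_1$ has a positive kernel. By the Krein--Rutman theorem, its spectral radius $e^{\Lambda(s)}$ is an algebraically simple eigenvalue with a positive eigenfunction $\phi_s$, and the rest of its spectrum lies in a smaller disc. The eigenvalue and its rank one projection $\operatorname{pr}_z$ extend holomorphically to a neighborhood of $\fa$. The semigroup commutes with $\operatorname{pr}_z$, and acts on its range by a continuous multiplicative function of $t$, which is $e^{t\Lambda(z)}$. This proves (1). It also gives
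\begin{equation}\label{eq:gap}
S^z_t=e^{t\Lambda(z)}\operatorname{pr}_z+O(e^{t\Lambda(s)-ct}),\qquad|s|\le L,\ |\theta|<\epsilon.
\end{equation}

On a bounded fundamental domain of $Q$, the kernel of $S^z_1$ is
\[
k^z(a,b)=\sum_{\eta\in Q}\bar p_1(a,b+\eta)e^{\sprod{\rho+z}{b+\eta-a}}.
\]
For $|s|\le L$, the terms of $k^s$ indexed by $0$ and by a fixed basis of $Q$ are each at least a fixed fraction of the sum. Hence
\[
|k^{s+i\theta}|\le e^{-c\dist(\theta,2\pi Q')^2}k^s,
\qquad\text{and so}\qquad
\|S^{s+i\theta}_t\|\le Ce^{t\Lambda(s)-ct\dist(\theta,2\pi Q')^2}.
\]
In particular $\Re\Lambda(s+i\theta)\le\Lambda(s)-c|\theta|^2$ for small $\theta$, so $\Lambda''$ is positive definite. For every $\eta\in Q$ we have $k^s\ge c_\eta e^{\sprod{s}{\eta}-C|s|}$, with $C$ independent of $\eta$. Therefore $\Lambda(s)/|s|\to\infty$, and (2) follows.

Let $n_0$ be the number of chambers containing $o$, and put
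\[
\psi_z(a)=n_0^{-1}\sum_{\eta\in Q}\bar p_1(a,\eta)e^{\sprod{\rho+z}{\eta-a}}.
\]
This is an entire family in $C(\fa/Q)$, positive for real $z$. The semigroup property of $p_t$ gives $\hat p_t(z)=S^z_{t-1}\psi_z(0)$. So (3) holds with $\chi(z)=e^{-\Lambda(z)}(\operatorname{pr}_z\psi_z)(0)$. The operator $\operatorname{pr}_s$ is positive by \eqref{eq:gap}, and $\psi_s\ge c\phi_s$, so $\chi(s)>0$. Finally, $\hat p_t(s)\sim\chi(s)e^{t\Lambda(s)}$ shows that $\Lambda$ and $\chi$ inherit the symmetries of $\hat p_t$.
\end{proof}

Thus $\nabla I=(\nabla\Lambda)^{-1}$, and by \eqref{eq:j} this map preserves $\fa_+$. The functions $\Lambda$ and $I$ attain their minima at $0$. Also $\Lambda(s^*)=\Lambda(s)$. To obtain \eqref{eq:Xi}, replace $x$ and $y$ by nearby points of $V$ and use \eqref{eq:ground} and Lemma \ref{lem:ground}.

\subsection{Heat kernels}
We set
\begin{equation}\label{eq:A}
A(s)=\frac{(2\pi)^{r/2}\,c_0\,\chi(s)}{|U|\,j(s)\,\bfb(0)\,\bfb(s)\sqrt{\det\Lambda''(s)}},\qquad s\in\fa_+.
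\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M_t(x,y)=A(s)t^{-r/2-N}e^{-tI(\sigma/t)}\Xi_s(x,y)$ be the asserted main term.

\begin{claim}\label{clm:2}
The theorem holds for $x,y\in V$.
\end{claim}

Let $\kappa=\sigma(x,y)$, and use \eqref{eq:inv} with $s=\nabla I(\kappa/t)$. Then $t\Lambda(s)-\sprod{s}{\kappa}=-tI(\kappa/t)$. By Proposition \ref{prop:floquet}(3), the integral in \eqref{eq:inv} differs by $O(e^{-tI(\kappa/t)-ct})$ from the one in Proposition \ref{prop:laplace} with $f=1/\bfb$. By \eqref{eq:j},
\begin{equation}\label{eq:compat}
0\le\sprod{\alpha_i}{s}\le C\sprod{\alpha_i}{\kappa}/t.
\end{equation}
So $s$ is compatible with $\kappa$ along any sequence with $t\to\infty$. The claim now follows from \eqref{eq:ampl}, the bound $\calP\asymp\Pi$, and \eqref{eq:ground}.

For the general case, take $t_n\to\infty$ and $x_n,y_n\in X$ with $d(x_n,y_n)\le Lt_n$. Choose $v_n,v'_n\in V$ within $d_0$ of $x_n,y_n$. Let $\kappa_n$ and $\mu_n$ be as in Lemma \ref{lem:conc}, and put $s_n=\nabla I(\kappa_n/t_n)$. Define
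\begin{gather*}
E_n(\omega;x,y)=u_{s_n}(h_\omega x-h_\omega v_n)\,u_{s_n^*}(h_\omega y-h_\omega v'_n),\\
U_n(\tau,x,y)=M_{t_n}(v_n,v'_n)\,e^{\tau\Lambda(s_n)}\int_\Omega E_n(\omega;x,y)\dd\mu_n(\omega).
\end{gather*}
Since $h_\omega v_n,h_\omega v'_n\in Q$, the two factors of $E_n$ are multiples of $u_{s_n}(h_\omega x)$ and $u_{s_n^*}(h_\omega y)$. So $U_n$ solves the heat equation in $(\tau,x)$, and also in $(\tau,y)$.

In the rest of the proof, equivalences are uniform for $|\tau|\le R$, $x\in B(v_n,R)$ and $y\in B(v'_n,R)$, for each fixed $R$. The function $(t,\sigma)\mapsto tI(\sigma/t)$ has gradient $(-\Lambda(s_n),s_n)$ at $(t_n,\kappa_n)$. Its second derivatives nearby are $O(1/t_n)$. Using the continuity of $A$ and of $s\mapsto\phi_s$, we get
\begin{align*}
\frac{M_{t_n+\tau}(x,y)}{M_{t_n}(v_n,v'_n)}
&\sim e^{\tau\Lambda(s_n)-\sprod{s_n}{\sigma(x,y)-\kappa_n}}\frac{\Xi_{s_n}(x,y)}{P_{\kappa_n}(0)}\\
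&=e^{\tau\Lambda(s_n)}\int_\Omega e^{D^{s_n}_\omega(v_n,v'_n)-D^{s_n}_\omega(x,y)}E_n(\omega;x,y)\dd\mu_n(\omega).
\end{align*}
Here $E_n\asymp1$. By \eqref{eq:compat}, Lemma \ref{lem:conc} applies and gives $M_{t_n+\tau}(x,y)\sim U_n(\tau,x,y)$.

By Claim \ref{clm:2}, we therefore have $p_{t_n+\tau}(x,y)\sim U_n(\tau,x,y)$ for $x,y\in V$. Lemma \ref{lem:net} in the variables $(\tau,x)$ extends this to $x\in X$, $y\in V$. The same lemma in the variables $(\tau,y)$ extends it to $x,y\in X$. Hence $p_{t_n}(x_n,y_n)\sim M_{t_n}(x_n,y_n)$.
\end{proof}

In particular, we have the local limit theorem
\[
p_t(x,y)\sim A(0)\,\Xi_0(x,y)\,t^{-\frac r2-N}e^{t\Lambda(0)},
\]
locally uniformly in $x$ and $y$. The spectral theorem, applied to compactly supported functions, gives $\lambda_0=-\Lambda(0)$. Since $\frac r2+N>1$, the function $G_\lambda$ is finite off the diagonal for all $\lambda\le\lambda_0$.

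\subsection{Green functions}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\sigma=\ell\xi$ with $|\xi|=1$. By \eqref{eq:Xi}, the asserted main terms are at least $e^{-C_1\ell}$ for large $\ell$. By \eqref{eq:gauss}, we can choose $L$ so large that the times $t\le\ell/L$ contribute $O(e^{-2C_1\ell})$ to $G_\lambda$. For $t\ge\ell/L$, Theorem \ref{thm:A} applies uniformly.

Let $\lambda<\lambda_0$. With $t=\ell\tau$ and $s(\tau)=\nabla I(\xi/\tau)$, the remaining integral is equivalent to
\[
\ell^{1-\frac r2-N}\int_{1/L}^\infty\tau^{-\frac r2-N}A(s(\tau))\,\Xi_{s(\tau)}(x,y)\,e^{-\ell f(\tau)}\dd\tau,
\qquad f(\tau)=\tau I(\xi/\tau)-\lambda\tau.
\]
We have
\[
f'(\tau)=-\Lambda(s(\tau))-\lambda,\qquad f''(\tau)=\tau^{-3}\sprod{\Lambda''(s(\tau))^{-1}\xi}{\xi}>0.
\]
The derivative $f'$ increases from $-\infty$ to $\lambda_0-\lambda>0$. So $f$ has a unique minimum point $\tau_0$. There $s(\tau_0)=s_\lambda(\xi)=s$, $\tau_0=|\nabla\Lambda(s)|^{-1}$ and $f(\tau_0)=\sprod{s}{\xi}$. We may assume that $\tau_0>2/L$ for all $\xi$.

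The functions $s'\mapsto\log\Xi_{s'}(x,y)$ are equicontinuous on compact sets, uniformly in $x$ and $y$. By convexity, $f$ grows at least linearly away from $\tau_0$, uniformly in $\xi$. Laplace's method therefore gives the formula, with
\[
B(s)=\sqrt{2\pi/f''(\tau_0)}\;\tau_0^{-\frac r2-N}A(s).
\]

Let $\lambda=\lambda_0$. Since $W_0$ acts irreducibly, $I(a)=\lambda_0+\beta|a|^2+O(|a|^3)$ for some $\beta>0$. Also $I(a)\ge\lambda_0+c|a|^2$ for $|a|\le L$. Substituting $t=\ell^2\tau$ and using dominated convergence, we get the formula with
\[
B_0=A(0)\int_0^\infty\tau^{-\frac r2-N}e^{-\beta/\tau}\dd\tau.\qedhere
\]
\end{proof}

\section{Martin compactifications}\label{sec:5}
Fix $\lambda\le\lambda_0$. In this section an eigenfunction is a positive solution of $\Delta F+\lambda F=0$ with $F(o)=1$. We use Martin's representation theorem \cite{Bre,KW}; see \cite{EF} for potential theory on polyhedra. It states that every minimal eigenfunction is a limit of kernels $K_\lambda(\cdot,y_n)$ with $y_n\to\infty$, and that every eigenfunction is the integral of the minimal ones against a unique probability measure.

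\subsection{Martin kernels}
The support function $a\mapsto\sprod{s_\lambda(a)}{a}$ has gradient $s_\lambda$, which is continuous and homogeneous of degree zero. So Theorem \ref{thm:B} gives, for fixed $x$ and $y\to\infty$, with $s=s_y$,
\begin{equation}\label{eq:K0}
K_\lambda(x,y)\sim e^{-\sprod{s}{\sigma(x,y)-\sigma(o,y)}}\frac{\Xi_s(x,y)}{\Xi_s(o,y)}
=\int_\Omega e^{D^s_\omega(o,y)-D^s_\omega(x,y)}u_s(h_\omega x)\dd\mu_y(\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $s\in\Sigma_\lambda$ and a probability measure $\mu$ on $\Omega$, let $F_{s,\mu}=\int u_s\circ h_\omega\dd\mu(\omega)$. This eigenfunction depends continuously on $(s,\mu)$, and these pairs form a compact space.

Let $y_n\to\infty$, and choose $v'_n\in V$ within $d_0$ of $y_n$. Then $\mu_{y_n}\asymp\mu_{o,v'_n}$. The vector $\nabla\Lambda(s_{y_n})$ is a bounded non-negative multiple of $\xi_n=\sigma(o,y_n)/d(o,y_n)$. By \eqref{eq:j}, both $s_{y_n}$ and $\xi_n$ are compatible with $\sigma(o,v'_n)$. Lemma \ref{lem:conc} and \eqref{eq:K0} give
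\begin{equation}\label{eq:K}
K_\lambda(x,y_n)\sim F_{s_{y_n},\mu_{y_n}}(x).
\end{equation}
So every boundary point is some $F_{s,\mu}$. A minimal one is an extreme point, and therefore has the form $u_s\circ h_\omega$.

\begin{claim}\label{clm:3}
If $s\in\Sigma_\lambda$ and $u_s\circ h_\omega=\int u_{s'}\circ h_{\omega'}\dd m(s',\omega')$ for a probability measure $m$ on $\Sigma_\lambda\times\Omega$, then $m$ is the Dirac mass at $(s,\omega)$.
\end{claim}

Averaging over $V_\kappa$ and using \eqref{eq:int}, we get $P_\kappa(s)=\int P_\kappa(s')\dd m$ for all $\kappa\in Q^+$. The real span of the $P_\kappa$ is a unital algebra that separates the points of $\fa_+$. Applying the identity to $(f-f(s))^2$ for $f$ in this algebra shows that $s'=s$ almost surely.

Next, let $v\in V\cap[o,\omega]$. The vector $\rho+s$ is strictly dominant. By (R2), $u_s(h_{\omega'}v)\le u_s(h_\omega v)$, with equality only if $v\in[o,\omega']$. Hence almost surely $[o,\omega']$ contains all these vertices, which means that $\omega'=\omega$. This proves the claim.

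The claim shows that the functions $u_s\circ h_\omega$ are distinct. Applied to their Martin representations, it shows that they are minimal. This is (1). By uniqueness of the representing measure, the map $(s,\mu)\mapsto F_{s,\mu}$ is injective. It is therefore a homeomorphism onto its image, and (2) follows from \eqref{eq:K}.

Suppose that $\lambda<\lambda_0$ and that $y_n$ converges in $\overline X_\lambda$. Then $\xi_n=\nabla\Lambda(s_{y_n})/|\nabla\Lambda(s_{y_n})|$ converges. Lemma \ref{lem:conc}, applied to $\xi_n$, gives
\begin{align*}
d(x,y_n)-d(o,y_n)&=\sprod{\xi_n}{\sigma(x,y_n)-\sigma(o,y_n)}+o(1)\\
&=-\int_\Omega\sprod{\xi_n}{h_\omega x}\dd\mu_{y_n}(\omega)+o(1).
\end{align*}
The last expression converges for each $x$. In a proper CAT(0) space this is convergence in the visual compactification, so (3) holds.
\end{proof}

\subsection{Geodesic rays}
By Lemma \ref{lem:iso}, there is a $W_0$-invariant function $g$ on $\fa\setminus\{0\}$ such that $G_\lambda(v,y)=g(\sigma(v,y))$ for $v\in V$. Let $a\in\fa$ lie on no wall, and let $m(a)$ be the product of the $q_H$ over the walls strictly separating $a$ from $0$. For dominant $a$, the number of $y$ with $\sigma(o,y)=a$ is $n_0m(a)$. Testing the equation for $G_\lambda(o,\cdot)$ against functions of $\sigma(o,\cdot)$, and using $W_0$-invariance, we see that $g$ is a weak solution of
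\begin{equation}\label{eq:radial}
\operatorname{div}(m\nabla g)+\lambda mg=0\qquad\text{on }\fa\setminus\{0\}.
\end{equation}

Let $J\ne\{1,\dots,r\}$, and let $\kappa_n$ be a $J$-sequence orthogonal to $\Phi_J$. On each bounded set, $m(\kappa_n+\cdot)$ is for large $n$ a constant multiple of a fixed weight $m_J$. This weight is constant on alcoves, and its values on adjacent alcoves are comparable. It is multiplied by $q_H$ when one crosses $H=H_{\beta,k}$, $\beta\in\Phi^+\setminus\Phi_J$, in the positive direction.

\begin{lemma}\label{lem:profile}
If $s_\lambda(\kappa_n)\to s$, then $g(\kappa_n+\cdot)/g(\kappa_n)$ converges locally uniformly on $\fa$. The limit $\gamma$ is a positive $W_J$-invariant solution of \eqref{eq:radial} on $\fa$ with weight $m_J$. If $\eta\in Q$ is dominant for $\Phi_J$, then
\begin{equation}\label{eq:gamma}
\gamma(\eta)=e^{-\sprod{\rho+s}{\eta}}\calP_J(\eta)/\calP_J(0).
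\end{equation}
\end{lemma}

\begin{proof}
Moser's Harnack inequality and the H\"older estimate hold for the weight $m_J$, uniformly on balls of a given radius. So the sequence is precompact, and its limit points are positive $W_J$-invariant solutions. They all satisfy \eqref{eq:gamma}, by Theorem \ref{thm:B}, \eqref{eq:ground} and \eqref{eq:PJ}. Hence any two limit points $\gamma,\gamma'$ agree on $Q$.

By Harnack's inequality, $M=\sup\gamma'/\gamma$ is finite. The non-negative solution $M\gamma-\gamma'$ equals $(M-1)\gamma$ on $Q$. So it is at least $c(M-1)\gamma$ everywhere. By the definition of $M$, this forces $M=1$. By symmetry, $\gamma=\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) A regular ray eventually lies in some sector $[o,\omega]$, and its distance to the boundary of the sector tends to infinity. Apply Lemma \ref{lem:sector} with $v_n=o$ and with $v'_n$ near the ray, for every $\eta\in Q^+$. It shows that $\mu_y$ tends to the Dirac mass at $\omega$ along the ray. Since $s_y$ converges too, Theorem \ref{thm:C} applies.

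(2) Let $J$ be the set of those $i$ for which $\sprod{\alpha_i}{\sigma(o,y_n)}$ has a finite limit. Write $\sigma(o,y_n)=\kappa_n+a_n$ with $\kappa_n\in Q$ and $a_n\to a$. The integers $\sprod{\alpha_j}{\kappa_n}$, $j\in J$, are eventually constant. After moving a fixed element of $Q$ from $\kappa_n$ to $a_n$, we may assume that they vanish. For $v\in V$ let $b_v=\lim(\sigma(v,y_n)-\sigma(o,y_n))$. Lemma \ref{lem:profile} gives
\[
K_\lambda(v,y_n)\to\gamma(a+b_v)/\gamma(a).
\]
So all limit points of $K_\lambda(\cdot,y_n)$ agree on $V$. By Lemma \ref{lem:net} they coincide.

(3) Choose the chart so that $\xi\in\fa_+$, and let $J=\{j:\sprod{\alpha_j}{\xi}=0\}$. This set is non-empty and proper. In the chart, $G_\lambda(v,y)=g(y-v)$ for $v\in Q$. The group $Q\cap\Phi_J^\perp$ is a lattice in $\Phi_J^\perp$. So there are $t_n\to\infty$ and $\kappa_n\in Q\cap\Phi_J^\perp$ with $\kappa_n-t_n\xi\to0$. Let $\gamma$ be given by Lemma \ref{lem:profile}. Here $s=s_\lambda(\xi)$ is orthogonal to $\Phi_J$. For $v\in Q$ put $\gamma_v=\gamma(\cdot-v)$. Then
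\[
f_v(y):=\frac{\gamma_v(y)}{\gamma(y)}=\lim_{n\to\infty}\frac{G_\lambda(v,y+t_n\xi)}{G_\lambda(0,y+t_n\xi)}.
\]
Let $E$ be the Borel set of those $y\in\fa$ whose ray converges. It is invariant under translations by $\mathbb R\xi$, and each $f_v$ is constant on $y+\mathbb R\xi$ for $y\in E$.

Suppose that $E$ has positive measure. Choose a density point $y$ of $E$ such that the line $y+\mathbb R\xi$ lies in no wall and meets no intersection of two walls. All points of this line are density points of $E$. The line lies in one component $Y$ of the complement of the walls $H_{\alpha,k}$, $\alpha\in\Phi_J^+$.

\begin{claim}\label{clm:4}
Each $f_v$ is constant on $Y$.
\end{claim}

On $Y$, all the $\gamma_v$ solve the same equation, with weight $m_J$. Let $u$ be any solution of it. Inside each alcove $u$ solves the Euclidean equation $\Delta u+\lambda u=0$, so it is analytic there.

Consider a small ball in $Y$, centered on a wall $H=H_{\beta,k}$ and meeting no other wall. Let $r_H$ be the reflection in $H$. On the negative half of the ball, $u+q_Hu\circ r_H$ satisfies the Neumann condition on $H$, and $u-u\circ r_H$ satisfies the Dirichlet condition. Both extend by reflection to analytic functions on the ball. Hence $u$ is analytic up to $H$ from each side, and its one-sided derivatives satisfy
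\begin{equation}\label{eq:refr}
\partial_\beta^-u=q_H\,\partial_\beta^+u.
\end{equation}
By the quotient rule, $f_v$ also satisfies \eqref{eq:refr}. Moreover, if $u$ vanishes on one side of $H$, then its Cauchy data vanish on the other side. So a solution vanishing on a non-empty open subset of $Y$ vanishes on all of $Y$.

In each open alcove met by our line, the analytic function $\partial_\xi f_v$ vanishes on a set of positive measure, and hence identically. Take a segment of the line that crosses a wall $H_{\beta,k}$ for every $\beta\in\Phi^+\setminus\Phi_J$, and a thin tube $T$ around it. On $T$, the continuous function $f_v$ is invariant in the direction $\xi$. It is smooth inside an alcove, so it is smooth on all of $T$. Since $q_H>1$, \eqref{eq:refr} now forces $\partial_\beta f_v=0$ on $T\cap H_{\beta,k}$. By invariance, $\partial_\beta f_v=0$ on $T$.

The span of $\Phi\setminus\Phi_J$ is non-zero and stable under all reflections of $W_0$. By irreducibility it is $\fa$. So $f_v$ equals a constant $c_v$ on $T$. The solution $\gamma_v-c_v\gamma$ then vanishes on $Y$, which proves the claim.

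Let $H$ be a wall containing a facet of $Y$. Since $\gamma$ is $W_J$-invariant, $\gamma_{r_Hv}=\gamma_v$ on $H$. By Claim \ref{clm:4} and continuity, $c_{r_Hv}=c_v$ for all $v\in Q$. These reflections generate the affine Weyl group of $\Phi_J$, which contains the translations by the coroots of $\Phi_J$. Let $\eta$ be such a coroot, dominant for $\Phi_J$. Then $c_{-k\eta}=c_0=1$, that is,
\[
\gamma(y+k\eta)=\gamma(y),\qquad k\in\mathbb N.
\]
On the other hand, Harnack's inequality and \eqref{eq:gamma} give
\[
\gamma(y+k\eta)\le C\gamma(k\eta)\le C(1+k)^Ne^{-k\sprod{\rho}{\eta}},
\]
which tends to zero. This contradiction shows that $E$ has measure zero.
\end{proof}

\end{document}
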